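\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Foliations and LaSalle's Problem]{Foliations and LaSalle's Problem for Maps of $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:\R^2\to\R^2$ be a $C^1$ map with a fixed point, and let $|DF|$ be the matrix of absolute values of its partial derivatives. LaSalle asked whether the fixed point is globally asymptotically stable when the spectral radius of $|DF|$ is everywhere less than $1$. We answer this negatively and find the correct constant: the condition $\rho(|DF|)<\theta$ forces global asymptotic stability if and only if $\theta\le\sqrt2-1$. We also prove that the planar discrete Markus--Yamabe conjecture becomes true with a smaller constant: if $\rho(DF)\le 1/100$ everywhere, then a globally asymptotically stable fixed point exists. In dimension three no constant works.
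\end{abstract}

\maketitle

\section{Introduction}

Let $F=(f,g):\R^2\to\R^2$ be a $C^1$ map. Given a square matrix $A$, denote by $\rho(A)$ its spectral radius and by $|A|$ the matrix of the absolute values of its entries; recall that $\rho(A)\le\rho(|A|)$. A fixed point of $F$ is \emph{globally asymptotically stable} if it is Lyapunov stable and every forward orbit of $F$ converges to it. We begin with a stability criterion.

\begin{theorem}\label{thm:A}
If $F$ has a fixed point and $\rho(|DF_p|)<\sqrt2-1$ for all $p\in\R^2$, then the fixed point is globally asymptotically stable.
\end{theorem}

To explain the interest of the constant, let us recall two questions which go back to LaSalle \cite{LaS}. Both concern a $C^1$ map $F:\R^n\to\R^n$ having a fixed point.

\medskip
\noindent\textbf{Discrete Markus--Yamabe Problem.} \emph{If $\rho(DF_p)<1$ for all $p$, is the fixed point globally asymptotically stable?}

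\medskip
\noindent\textbf{LaSalle's Problem.} \emph{If $\rho(|DF_p|)<1$ for all $p$, is the fixed point globally asymptotically stable?}

\medskip
For planar vector fields, the analogue of the first question has a positive answer (\cite{Fe}, \cite{Gl}, \cite{Gu}). For maps, Cima, Gasull and Ma\~nosas \cite{CGM1} obtained a positive answer in the planar polynomial case, while polynomial counterexamples exist for $n\ge3$ \cite{CEGHM}. The paper \cite{CGM1} also contains a rational planar counterexample, due to Szlenk. It has an orbit of period four, and the supremum of its spectral radius is larger than $\sqrt3/2$.

The second question has a positive answer for the maps associated with scalar difference equations \cite{CGM3}; see \cite{CGM2} for a survey. Its planar case appears in Gasull's list of open problems \cite{Ga}. Item (i) below answers it negatively, and shows that Theorem \ref{thm:A} is sharp.

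\begin{theorem}\label{thm:B}
\noindent
\begin{enumerate}
\item[(i)] For every $\theta>\sqrt2-1$ there is a real analytic map $F:\R^2\to\R^2$, with $\rho(|DF|)<\theta$ everywhere, which has a fixed point and an attracting orbit of period four.
\item[(ii)] For every $\theta>(\sqrt{13}-3)/2$ there is a $C^\infty$ map $F:\R^2\to\R^2$, with $\rho(DF)<\theta$ everywhere, which has a fixed point and an orbit of period three.
\item[(iii)] For every $n\ge3$ there is a $C^\infty$ map $F:\R^n\to\R^n$, with $\rho(|DF|)\equiv0$, which has a fixed point and an orbit of period three.
\end{enumerate}
\end{theorem}

In view of (ii) and (iii), one may doubt that any positive bound on $\rho(DF)$ alone could force stability. In the plane, however, such a bound exists.

\begin{theorem}\label{thm:C}
If $F:\R^2\to\R^2$ is a $C^1$ map such that $\rho(DF_p)\le 1/100$ for all $p\in\R^2$, then $F$ has a globally asymptotically stable fixed point.
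\end{theorem}

Observe that nothing is assumed about the norm of $DF$ or the behavior of $F$ at infinity. As far as we know, this statement was not available for any positive constant. We do not determine the best constant in Theorem \ref{thm:C}; it lies between $0.01$ and $(\sqrt{13}-3)/2=0.302\ldots$

One ingredient in the proof of Theorem \ref{thm:C} comes from the work of Gutierrez and Maquera \cite{GM} and its planar predecessors \cite{Gu}, \cite{CGL}. There, one finds a curve along which the derivative of a component of the map, with respect to the corresponding coordinate, is an eigenvalue. Integration along this curve excludes half-Reeb components from the level foliations, and the conclusion is then applied to the maps $F-\lambda I$. The proof of Theorem \ref{thm:A} bears a resemblance to this argument: we integrate the eigenvalue bound along the leaves of two foliations built from Perron vectors of $|DF|$. For Theorem \ref{thm:C}, we apply the planar form of the half-Reeb argument to all the maps $F-\lambda I$, $|\lambda|>1/100$, at once. This prevents a continuum on which $F$ is almost constant from bending around a point where $F$ takes a different value.

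\section{Perron Foliations and the Entrywise Condition}

Both stability theorems will be reduced to the following standard fact.

\begin{lemma}\label{lem:gas}
Suppose that $F(0)=0$, that $\rho(DF_0)<1$, and that
\begin{itemize}
\item[(A)] the only compact set $K$ with $0\in K=F(K)$ is $\{0\}$;
\item[(B)] $\bigcup_{j\ge0}F^j(D)$ is bounded for every closed disc $D$ centered at $0$.
\end{itemize}
Then $0$ is globally asymptotically stable.
\end{lemma}

\begin{proof}
Lyapunov stability follows from $\rho(DF_0)<1$. The closure $C$ of the set in (B) is compact and $F(C)\subset C$. Hence the compact sets $F^j(C)$ decrease to a set $K$ with $0\in K=F(K)$. By (A), they shrink to the origin.
\end{proof}

In this section a \emph{rectangle} is a product of two compact intervals, possibly reduced to points. The coordinates of a point $p$ are $x(p)$ and $y(p)$, and $\osc_E u=\sup_{p,q\in E}|u(p)-u(q)|$.

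\begin{lemma}\label{lem:perron}
Let $Q$ be a rectangle on which $\rho(|DF|)<\theta$. Then $|f_x|<\theta$ and $|g_y|<\theta$ on $Q$. Moreover, there is a smooth function $w:\R^2\to(0,\infty)$ with the following property. Let $\mathcal P^+$ and $\mathcal P^-$ be the foliations tangent to $(w,1)$ and $(-w,1)$, respectively. If $p$ and $q$ are joined, inside $Q$, by an arc of a leaf of one of them, then
\begin{equation}\label{eq:leaf}
|f(p)-f(q)|\le\theta\,|x(p)-x(q)|,\qquad |g(p)-g(q)|\le\theta\,|y(p)-y(q)|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $p\in Q$ and put $M=|DF_p|$. The vector $v=\sum_{k\ge0}(M/\theta)^k(1,1)^T$ has positive entries, and $Mv<\theta v$ in each entry. Rescaling $v$ to the form $(w,1)^T$, we obtain
\begin{equation}\label{eq:perron}
|f_x|\,w+|f_y|<\theta w,\qquad |g_x|\,w+|g_y|<\theta
\end{equation}
at $p$. This gives the first assertion. The inequalities \eqref{eq:perron} persist near $p$ and are preserved by convex combinations in $w$. Thus a partition of unity provides a smooth positive function $w$ which satisfies them on all of $Q$.

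Parametrize an arc of a leaf contained in $Q$ by $y$. Then $dx/dy=\pm w$ has constant sign, and \eqref{eq:perron} gives $|df/dy|\le\theta|dx/dy|$ and $|dg/dy|\le\theta$ along the arc. Integration yields \eqref{eq:leaf}.
\end{proof}

Let $R\subset Q$ be a rectangle. Follow upwards the leaf of $\mathcal P^+$ through the lower left corner of $R$, until it first meets the top side or the right side. In the same way, follow the leaf of $\mathcal P^-$ through the lower right corner, until it first meets the top side or the left side. These arcs $\delta^+,\delta^-\subset R$ will be called the \emph{diagonals} of $R$. A diagonal is \emph{steep} if it joins the two horizontal sides of $R$, and \emph{flat} if it joins the two vertical sides. Each diagonal has at least one of these properties, even when $R$ is degenerate.

The next statement can also be deduced from the work of Gale and Nikaido \cite{GN}.

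\begin{corollary}\label{cor:two}
Under the assumption of Lemma \ref{lem:perron}, any two points $p,q\in Q$ satisfy at least one of the inequalities \eqref{eq:leaf}.
\end{corollary}

\begin{proof}
Assume that $y(p)\le y(q)$. In the rectangle with opposite corners $p$ and $q$, take the diagonal starting at $p$. If it is steep, continue horizontally to $q$. The function $x$ is monotone along the resulting path, so Lemma \ref{lem:perron} gives the first inequality. If the diagonal is flat, continue vertically and obtain the second one.
\end{proof}

The constant $\sqrt2-1$, which is the positive root of $2\theta+\theta^2=1$, arises from the following estimate.

\begin{proposition}\label{prop:box}
Let $Q$ be a rectangle of width $W>0$ and height $H>0$ on which $\rho(|DF|)<\theta\le1/2$. If $\osc_Qf>2\theta W$, then
\[
\osc_{Q\cap F(Q)}g\le(2\theta+\theta^2)H.
\]
The same is true with the roles of $(f,W)$ and $(g,H)$ interchanged.
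\end{proposition}

\begin{proof}
The last assertion follows from the first one by interchanging the coordinates. We start with an elementary observation.

\begin{itemize}
\item[(a)] Let $a,b,c,d$ belong to an interval of length $L$, and let $\sigma=\pm1$ satisfy $\sigma(c-b)\ge0$. If $V=|b-a|+|c-b|+|d-c|>2L$, then $\sigma(d-a)<0$ and $V=2|c-b|+|d-a|$.
\end{itemize}

Indeed, if two consecutive terms of the sequence $b-a$, $c-b$, $d-c$ had a nonnegative product, we would get $V\le2L$. So their signs are $-\sigma,\sigma,-\sigma$, and $V=2|c-b|-\sigma(d-a)$. Since $2|c-b|\le 2L<V$, (a) follows.

Choose $p_1,p_2\in Q$ with $|f(p_1)-f(p_2)|>2\theta W$ and $y(p_1)\le y(p_2)$. Suppose, by contradiction, that there are $q_1,q_2\in Q\cap F(Q)$, with $x(q_1)\le x(q_2)$, such that
\begin{equation}\label{eq:contra}
|g(q_1)-g(q_2)|>(2\theta+\theta^2)H.
\end{equation}
Consider the rectangle
\[
R=[x(q_1),x(q_2)]\times[y(p_1),y(p_2)]\subset Q.
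\]
Let $k$ be its width, $h$ its height, and $\delta^\sigma$, $\sigma=\pm1$, its diagonals. We claim that:

\begin{itemize}
\item[(b)] If $\delta^\sigma$ is steep, then $\sigma\,(x(p_2)-x(p_1))<0$ and
\[
|f(p_1)-f(p_2)|\le\theta\,\big(2k+|x(p_1)-x(p_2)|\big).
\]
\item[(c)] If $\delta^\sigma$ is flat, then $\sigma\,(y(q_2)-y(q_1))<0$ and
\[
|g(q_1)-g(q_2)|\le\theta\,\big(2h+|y(q_1)-y(q_2)|\big).
\]
\end{itemize}

In the situation of (b), the arc $\delta^\sigma$ joins points $(b,y(p_1))$ and $(c,y(p_2))$ with $0\le\sigma(c-b)\le k$. Go horizontally from $p_1$ to this arc, then along it, and then horizontally to $p_2$. By Lemma \ref{lem:perron},
\[
2\theta W<|f(p_1)-f(p_2)|\le\theta\,\big(|b-x(p_1)|+|c-b|+|x(p_2)-c|\big),
\]
and (a), with $L=W$, gives (b). In the situation of (c), the arc $\delta^\sigma$ joins points $(x(q_1),b)$ and $(x(q_2),c)$ with $0\le\sigma(c-b)\le h$. The same argument applies to $g$, with vertical segments and $L=H$, because $|g(q_1)-g(q_2)|>2\theta H$.

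The sign conditions show that the two diagonals are neither both steep nor both flat. Therefore one is steep and the other is flat, and the estimates in (b) and (c) both hold. From (b) we get $2W<2k+W$, and so
\[
k>W/2\ge\theta W.
\]
Write $q_i=F(q_i')$ with $q_i'\in Q$. Then
\[
|f(q_1')-f(q_2')|=k>\theta\,|x(q_1')-x(q_2')|,
\]
and Corollary \ref{cor:two} implies that
\[
|y(q_1)-y(q_2)|=|g(q_1')-g(q_2')|\le\theta H.
\]
Now (c) gives $|g(q_1)-g(q_2)|\le\theta(2H+\theta H)$, against \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\theta_0=\sqrt2-1<1/2$. After conjugating by a translation, $F(0)=0$. By compactness, on each rectangle we have $\rho(|DF|)<\theta$ for some $\theta<\theta_0$. Hence $|f_x|,|g_y|<\theta_0$ everywhere. Moreover, for every rectangle $Q$ of width $W>0$ and height $H>0$, Proposition \ref{prop:box} gives:

\begin{itemize}
\item[(a)] If $\osc_Qf>2\theta_0W$ and $\osc_Qg>2\theta_0H$, then $\osc_{Q\cap F(Q)}f<W$ and $\osc_{Q\cap F(Q)}g<H$.
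\end{itemize}

Let us check condition (A) of Lemma \ref{lem:gas}. Let $K$ be compact, with $0\in K=F(K)$, and let $Q$ be the smallest rectangle containing it. Then $K\subset Q\cap F(Q)$, $\osc_Kf=W$ and $\osc_Kg=H$. By (a), one of $W,H$ vanishes, say $H=0$. Then $K$ lies on the $x$-axis and $W=\osc_Kf\le\theta_0W$. Thus $K=\{0\}$.

Suppose now that condition (B) fails for a disc $D$. Let $Q_m$ be the smallest rectangle containing $\bigcup_{j=0}^mF^j(D)$, and let $W_m,H_m$ be its width and height. Both sequences are nondecreasing. We claim that

\begin{itemize}
\item[(b)] $W_m\to\infty$ and $H_m\to\infty$.
\end{itemize}

In fact, if $H_m$ is bounded, there is a constant $C$ such that $|f(x,y)|\le\theta_0|x|+|f(0,y)|\le\theta_0|x|+C$ on every $Q_m$, and then $W_m$ is bounded too. The converse is analogous, and (b) follows.

Choose $N$ with $D\cup F(D)\subset[-N,N]^2$, and put $E_m=Q_m\cap F(Q_m)$. Then

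\begin{itemize}
\item[(c)] $F(E_m)$ contains $0$ and meets every side of $Q_m$ whose distance to $0$ is greater than $N$.
\end{itemize}

Indeed, such a side meets $F^j(D)$ for some $2\le j\le m$, and $F^{j-1}(D)\subset E_m$.

By (b) and (c), for large $m$ we have $\osc_{E_m}f\ge W_m-2N>2\theta_0W_m$, and similarly for $g$. So (a) gives $\osc_{E_m}f<W_m$ and $\osc_{E_m}g<H_m$. Using (c) again, we see that one vertical side and one horizontal side of $Q_m$ are at distance at most $N$ from $0$. In other words,

\begin{itemize}
\item[(d)] for large $m$, some corner $z_m$ of $Q_m$ belongs to $[-N,N]^2$.
\end{itemize}

Apply Lemma \ref{lem:perron} to $Q_m$, with $\theta=\theta_0$. One of the two leaves through $z_m$ enters $Q_m$ and crosses either its full height or its full width. Assume the former, the other case being symmetric. Every point of $Q_m$ is joined to this arc by a horizontal segment, so that $|f-f(z_m)|\le2\theta_0W_m$ on $Q_m$. On the other hand, by (c), $|f|$ takes a value at least $W_m-N$ on $Q_m$. Therefore
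\[
W_m-N\le2\theta_0W_m+\max_{[-N,N]^2}|F|.
\]
As $2\theta_0<1$, this is incompatible with (b) for large $m$. Hence (B) holds, and Lemma \ref{lem:gas} finishes the proof.
\end{proof}

\section{Proof of Theorems 1.2 and 1.3}

The planar examples are obtained by adding to $-\tau I$ some shears, supported on disjoint half-strips arranged like a pinwheel. The quarter-turn symmetry in (i) is borrowed from Szlenk's map.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}}]
(i) Fix $\tau$ with $\sqrt2-1<\tau<\min\{\theta,1\}$. Since $\tau^2+2\tau>1$, there is $\varepsilon\in(0,1/2)$ such that
\[
2\tau(1+\tau-2\varepsilon)>1+\tau^2.
\]
Hence there is a smooth function $\varphi:\R\to\R$ satisfying
\[
\varphi=0\ \text{ on }(-\infty,-1+2\varepsilon],\qquad 0\le\varphi'\le2\tau,\qquad\varphi(\tau)=1+\tau^2.
\]
Let $\chi:\R\to[0,1]$ be smooth, supported in $[-\varepsilon,\varepsilon]$, and equal to $1$ near $0$. Put $J(x,y)=(-y,x)$ and
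\[
U(x,y)=\big(\varphi(x)\chi(y+1),\,0\big),\qquad F=-\tau I+\sum_{k=0}^3J^k\circ U\circ J^{-k}.
\]
The map $U$ is supported in $S=[-1+2\varepsilon,\infty)\times[-1-\varepsilon,-1+\varepsilon]$. This half-strip is disjoint from $JS=[1-\varepsilon,1+\varepsilon]\times[-1+2\varepsilon,\infty)$ and from $J^2S=-S$. Thus the four sets $J^kS$ are pairwise disjoint, and none contains $0$. Outside them $DF=-\tau I$, while on $S$
\begin{equation}\label{eq:shear}
DF=\begin{pmatrix}-\tau+\varphi'\chi&\varphi\chi'\\0&-\tau\end{pmatrix}.
\end{equation}
This matrix is triangular, with diagonal entries in $[-\tau,\tau]$. Since $F$ commutes with the signed permutation $J$, we obtain $\rho(|DF|)\equiv\tau$.

Clearly $F(0)=0$. For $p=(\tau,-1)$ we have
\[
F(p)=(-\tau^2+\varphi(\tau),\,\tau)=(1,\tau)=Jp,
\]
so $p$ has period four. At the origin and along the orbit of $p$, the derivative is diagonal with entries in $[-\tau,\tau]$. Both orbits are therefore hyperbolic attractors. Their existence and the condition $\rho(|DF|)<\theta$ are open in the Whitney $C^1$ topology, in which real analytic maps are dense \cite{Wh}. This proves (i).

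\medskip
(ii) Fix $\tau$ with $(\sqrt{13}-3)/2<\tau<\theta$. Then $\tau^2+3\tau>1$, which allows us to choose $t_0$ with
\[
\frac1{2\tau}<t_0<\frac{1+\tau}{1-\tau+\tau^2}.
\]
Identify $\R^2$ with $\mathbb C$. Put $\omega=e^{2\pi i/3}$ and $u=\omega+\tau$, and consider the ray $\Lambda=\{1+tu:t\ge-t_0\}$, which avoids $0$. For real $s,t$, the equation $1+tu=\omega(1+su)$ reads
\[
t-s\omega=\frac{\omega-1}{u}=\frac{(2-\tau)+(1+\tau)\omega}{1-\tau+\tau^2},
\]
and it forces $s<-t_0$. So the rays $\Lambda$, $\omega\Lambda$, $\omega^2\Lambda$ are pairwise disjoint. Not being parallel, they are at positive distance from one another.

Take $\varphi$ smooth, with $\varphi=0$ on $(-\infty,-t_0]$, $0\le\varphi'\le2\tau$ and $\varphi(0)=1$, and take $\chi$ as above. Define
\[
U\big(1+(t+is)u\big)=\varphi(t)\chi(s)\,u,\qquad F(z)=-\tau z+\sum_{k=0}^2\omega^kU(\omega^{-k}z).
\]
For small $\varepsilon$, the three summands have disjoint supports which avoid $0$. On the support of $U$, the matrix of $DF$ in the basis $u,iu$ is \eqref{eq:shear}. Since $F(\omega z)=\omega F(z)$, we get $\rho(DF)\equiv\tau$. Finally $F(0)=0$ and $F(1)=\omega$, so $1$ has period three.

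\medskip
(iii) Take $\chi$ as above, with $\varepsilon<1/2$, and put
\[
F(x,y,z)=\big(\chi(y)\chi(z-1),\ \chi(z)\chi(x-1),\ \chi(x)\chi(y-1)\big).
\]
The three components have disjoint supports. Hence $|DF|$ has at most one nonzero row and has zero diagonal, so it is nilpotent. The map $F$ fixes $0$ and permutes the canonical basis cyclically. For $n>3$, add null components.
\end{proof}

\medskip
We turn to Theorem \ref{thm:C}. Let $\spec(X)$ denote the set of all eigenvalues of the derivatives of a map $X$. The half-Reeb argument enters through the following result of Cobo, Gutierrez and Llibre.

\begin{theorem}[\cite{CGL}]\label{thm:CGL}
A $C^1$ map $X:\R^2\to\R^2$ is injective provided that $\spec(X)$ is disjoint from some real interval $(-\varepsilon,\varepsilon)$, $\varepsilon>0$.
\end{theorem}

From now on, $\theta=1/100$ and $F$ is a $C^1$ map with $\rho(DF)\le\theta$ everywhere. This assumption is preserved by affine conjugations and by the addition of constants. We write $u\wedge v=\det(u,v)$.

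\begin{lemma}\label{lem:chord}
If $(p-q)\wedge(F(p)-F(q))=0$, then $|F(p)-F(q)|\le\theta|p-q|$.
\end{lemma}

\begin{proof}
We may assume that $p\ne q$. Then $F(p)-F(q)=\lambda(p-q)$ for some $\lambda\in\R$, and so $F-\lambda I$ is not injective. By Theorem \ref{thm:CGL}, $|\lambda|\le\theta$.
\end{proof}

The main step is to pass from two points to three. We shall use the Phragm\'en--Brouwer property of a closed disc $B$ (see \cite[Chapter II]{Wi}): if a closed subset of $B$ separates two points in $B$, then so does one of its connected components.

\begin{proposition}\label{prop:three}
Suppose that $F(0)=0$ and that $F(p_1),F(p_2)$ form a basis of $\R^2$. Then, in this basis, the coordinate vector of $p_1$ or that of $p_2$ has Euclidean norm greater than $\sqrt2$.
\end{proposition}

\begin{proof}
After a linear conjugation, $F(p_1)=e_1$ and $F(p_2)=e_2$ form the canonical basis. Put $p_0=e_0=0$, and suppose by contradiction that $|p_1|,|p_2|\le\sqrt2$. Let $B$ be the closed disc of radius $8$ centered at $0$. We claim that:

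\begin{itemize}
\item[(a)] There are a continuum $\Gamma\subset B$, separating $p_0$ from $p_1$ in $B$, and a point $c=(a,b)$, with $r=|c|\in[1/4,1/2]$, such that $|F|=r$ and $|F-c|\le1/24$ on $\Gamma$.
\end{itemize}

In fact, $|\det DF|\le\theta^2$, so the area of $F(B)$ is at most $64\pi\theta^2<1/48$. Integrating in polar coordinates, we find $r\in[1/4,1/2]$ such that $F(B)$ meets the circle of radius $r$ about $0$ in a set of length less than $1/12$. The closed set $\{z\in B:|F(z)|=r\}$ separates $p_0$ from $p_1$; let $\Gamma$ be a component of it which does the same. Then $F(\Gamma)$ is a point or a circular arc of length less than $1/12$. Taking $c$ to be its midpoint, we obtain (a).

Let $i\in\{0,1,2\}$ and put $v_i=c-e_i$. For $z\in\Gamma$ we have
\[
|F(z)-F(p_i)|\ge1/4>\theta(8+\sqrt2)\ge\theta|z-p_i|.
\]
By Lemma \ref{lem:chord}, the function $(z-p_i)\wedge(F(z)-e_i)$ does not vanish on $\Gamma$. Let $\sigma_i=\pm1$ be its sign there. It follows from (a) that $\sigma_i\,(z-p_i)\wedge v_i>-|z-p_i|/24$ on $\Gamma$. Consequently:

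\begin{itemize}
\item[(b)] $\Gamma$ is disjoint from the convex set
\[
C_i=\Big\{z\in B:\ \sigma_i\,(z-p_i)\wedge v_i+\tfrac1{24}|z-p_i|\le0\Big\},
\]
which contains $p_i$.
\end{itemize}

Since $(8+\sqrt2)/24<2/5$, the set $C_i$ contains the intersection of $B$ with the line
\[
L_i=\{z:\ z\wedge v_i=\alpha_i\},\qquad\alpha_i=p_i\wedge v_i-\tfrac25\sigma_i.
\]
If $v_i\wedge v_j\ne0$, the lines $L_i$ and $L_j$ meet at $z_{ij}=(\alpha_jv_i-\alpha_iv_j)/(v_i\wedge v_j)$, and
\begin{equation}\label{eq:zij}
|z_{ij}|\le\frac{(|p_i|+|p_j|)\,|v_i||v_j|+\frac25\,(|v_i|+|v_j|)}{|v_i\wedge v_j|}.
\end{equation}
Next we claim that

\begin{itemize}
\item[(c)] $C_1$ meets $C_2$, and $C_0$ meets $C_1\cup C_2$.
\end{itemize}

Put $d=v_1\wedge v_2=1-a-b$. Then $d\ge1-\sqrt2\,r>1/4\ge r^2$, and so
\[
|v_1|^2+|v_2|^2=2(r^2+d)\le4d.
\]
Hence $|v_1||v_2|\le2d$ and $|v_1|+|v_2|\le2\sqrt{2d}\le4\sqrt2\,d$. By \eqref{eq:zij},
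\[
|z_{12}|\le4\sqrt2+\tfrac25\cdot4\sqrt2<8,
\]
so that $z_{12}\in C_1\cap C_2$. Suppose now that $|b|\ge|a|$. Then $|v_0\wedge v_1|=|b|\ge r/\sqrt2$, while $|v_0|=r$ and $|v_1|\le1+r$. By \eqref{eq:zij},
\[
|z_{01}|\le2(1+r)+\frac{2\sqrt2}5\Big(2+\frac1r\Big)\le3+\frac{12\sqrt2}5<8,
\]
so that $z_{01}\in C_0\cap C_1$. If $|a|\ge|b|$, the same computation gives $z_{02}\in C_0\cap C_2$. This proves (c).

By (b) and (c), the set $C_0\cup C_1\cup C_2$ is a connected subset of $B\setminus\Gamma$ containing $p_0$ and $p_1$. This contradicts (a).
\end{proof}

\begin{lemma}\label{lem:proper}
For every $r>0$, the set
\[
\{z\in\R^2:\ |z-\lambda F(z)|\le r\ \text{ for some }\lambda\in[-1,1]\}
\]
is bounded.
\end{lemma}

\begin{proof}
Subtracting a constant from $F$ and enlarging $r$, we may assume that $F(0)=0$. Suppose that $|z_k|\to\infty$, $|\lambda_k|\le1$, and that $w_k=z_k-\lambda_kF(z_k)$ satisfies $|w_k|\le r$. Then $|F(z_k)|\ge|z_k|-r$, and $\lambda_k\ne0$ for large $k$. Passing to a subsequence, $\lambda_k\to\lambda$, $w_k\to w$ and $z_k/|z_k|\to e$. We claim that

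\begin{itemize}
\item[(a)] the function $q\mapsto e\wedge(q-\lambda F(q)-w)$ does not take both signs on $\R^2$.
\end{itemize}

To see this, we use the identity
\[
\lambda_k\,(z_k-q)\wedge(F(z_k)-F(q))=(z_k-q)\wedge(q-\lambda_kF(q)-w_k).
\]
Its right hand side, divided by $|z_k|$, converges to the function in (a). If this function had opposite signs at $q'$ and $q''$, then for large $k$ both sides would vanish at some point $q_k$ of the segment $[q',q'']$. Lemma \ref{lem:chord} would give $|F(z_k)-F(q_k)|\le\theta|z_k-q_k|$. This is impossible for large $k$, because $|F(z_k)|\ge|z_k|-r$.

By (a), one of the two linear forms $\ell(q)=\pm\, e\wedge q$ satisfies $\ell(q-\lambda F(q))\ge-r$ for all $q$. Fix $q$ with $\ell(q)=-10r$. Then $|\ell(F(q))|\ge9r$.

The vector $F(z_k)$ is parallel to $z_k-w_k$, so the line which it spans converges to $\R e$, while its length tends to infinity. Thus $F(q),F(z_k)$ form a basis for large $k$. By Cramer's rule, if $u_k\to u$, the coordinates of $u_k$ in this basis converge to $\big(\ell(u)/\ell(F(q)),0\big)$. In particular, the coordinates of $q$ and of $z_k=w_k+\lambda_kF(z_k)$ converge to
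\[
\Big(\frac{\ell(q)}{\ell(F(q))},\,0\Big)\qquad\text{and}\qquad\Big(\frac{\ell(w)}{\ell(F(q))},\,\lambda\Big).
\]
The norms of these vectors are at most $10/9$ and $\sqrt{1+1/81}$, both smaller than $\sqrt2$. This contradicts Proposition \ref{prop:three}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:C}}]
The map $I-F$ is a local diffeomorphism, and it is proper by Lemma \ref{lem:proper}. Its image is therefore open and closed, and so $F$ has a fixed point. We may suppose that it is the origin.

Given a compact set $K\ni0$, let $\mu(K)=\max\{|u\wedge v|:u,v\in K\}$. Then:

\begin{itemize}
\item[(a)] If $u,v\in K$ and $|u\wedge v|=\mu(K)>0$, then $u$ and $v$ do not both belong to $F(K)$.
\end{itemize}

Indeed, as in Auerbach's lemma, Cramer's rule shows that both coordinates of every point of $K$ in the basis $u,v$ lie in $[-1,1]$. So (a) follows from Proposition \ref{prop:three}.

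Let us check condition (A) of Lemma \ref{lem:gas}. If $0\in K=F(K)$, then $\mu(K)=0$ by (a). Let $z\in K$ have maximal norm, and write $z=F(p)$ with $p\in K$. Since $p\wedge F(p)=0$, Lemma \ref{lem:chord} gives $|z|\le\theta|p|\le\theta|z|$. Hence $K=\{0\}$.

To check (B), let $D$ be the closed disc of radius $r>0$ centered at $0$. Put $K_m=\bigcup_{j=0}^mF^j(D)$, so that $K_m\subset D\cup F(K_m)$, and let $z_m\in K_m$ have maximal norm. By (a), a pair realizing $\mu(K_m)$ has one of its members in $D$. Therefore

\begin{itemize}
\item[(b)] $\mu(K_m)\le r\,|z_m|$.
\end{itemize}

If $z_m\notin D$, write $z_m=F(p_m)$ with $p_m\in K_m$, and put $\lambda_m=\langle p_m,z_m\rangle/|z_m|^2$. Then $|\lambda_m|\le1$ and, by (b),
\[
|p_m-\lambda_mF(p_m)|=\frac{|p_m\wedge z_m|}{|z_m|}\le r.
\]
By Lemma \ref{lem:proper}, the points $p_m$ remain in a bounded set, and then so do the points $z_m$. Thus (B) holds, and the theorem follows from Lemma \ref{lem:gas}.
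\end{proof}

\end{document}
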